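# Nearly Longest Plane Trees in Nearly Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A longest plane spanning tree of a planar point set is a crossing-free straight-line spanning tree of maximum Euclidean length $\mathrm{OPT}$. Three decades of work on approximation algorithms have moved the guarantee from $0.5$ to $0.546$, always by comparing a few trees of small diameter. One may ask how much time it takes to avoid losing a constant factor.

We show that slightly more than polynomial time suffices. First, for every $\varepsilon>0$ we compute a plane spanning tree of length at least $(1-\varepsilon)\,\mathrm{OPT}$ on $n$ points in time $n^{(\varepsilon^{-1}\log\log n)^{O(1)}}$. Second, we obtain the same bounds for maximum weight triangulation. Both results come from a reduction to packing triangles that are stabbed by few lines, and from a recursive partition of such packings in which every region is described by only slightly more than $\log n$ bits.

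## 1 Introduction

Many questions in geometric network design ask for a graph on a given point set $\mathcal P$ that has no crossings and optimizes the total edge length. For shortest trees, tours and matchings, the first requirement follows from the second. For longest ones, the two requirements compete, because long edges tend to cross.

Alon, Rajagopalan, and Suri [2] began the study of these maximization problems and gave constant-factor approximations for trees, matchings and paths. For maximum weight triangulations, Chin, Qian, and Wang [10] gave an approximation within a factor of $4.238$.

**Longest plane spanning trees.** The longest star has at least half the length of any spanning tree [2]. This guarantee was raised to $0.502$ by Dumitrescu and Tóth [12], and then to $0.503$ [7], $0.512$ [8] and $0.519$ [6]. Cabello, Hoffmann, Klost, Mulzer, and Tkadlec [9] reached $0.546$, the best published bound that we know of.

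All these algorithms return trees of constant diameter. Cabello et al. showed that no fixed diameter gets arbitrarily close to the optimum, and they left open whether the problem has an approximation scheme.

**Our results.** We show that every ratio below $1$ can be reached in nearly polynomial time.

**Theorem 1.1.** *Given $\varepsilon>0$ and a set $\mathcal P$ of $n$ points in general position, a plane spanning tree on $\mathcal P$ of length at least $(1-\varepsilon)\,\mathrm{OPT}$ can be computed deterministically in time $n^{(\varepsilon^{-1}\log\log n)^{O(1)}}$.*

The exponent still grows with $n$, so this is not a polynomial-time approximation scheme (PTAS). The method also applies to triangulations.

**Theorem 1.2.** *Within the same time, one can compute a triangulation of $\mathcal P$ whose length is at least $1-\varepsilon$ times the maximum.*

We derive both theorems from a statement about triangles.

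**Theorem 1.3.** *Suppose we are given $\varepsilon>0$ and $N$ triangles with positive weights, each crossed by one of $q$ vertical lines. A subfamily of pairwise disjoint triangles with at least $1-\varepsilon$ times the maximum weight can be computed deterministically in time $N^{(q\,\varepsilon^{-1}\log\log N)^{O(1)}}$.*

The closest earlier results are the following two.

- Adamaszek, Har-Peled, and Wiese [1] approximate the maximum weight independent set of polygons within $1-\varepsilon$ in time $N^{\mathrm{poly}(\log N,1/\varepsilon)}$, by recursing on cheap balanced cuts. With our reduction, their theorem already gives a quasi-polynomial scheme for trees.
- Chuzhoy and Ene [11] lowered the exponent to $O((\log\log N/\varepsilon)^4)$ for unweighted axis-parallel rectangles, by aligning the cuts with coarse grids. They left weights and other shapes open.

We use the recursive framework of [1]. As in [11], we combine cuts that balance the weight with cuts that simplify the boundary.

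The main work lies in describing the cuts. The recursion has depth $\Theta(\log N)$, so a cut needs about $\log N$ segments, and a segment normally costs $\log N$ bits. We give each triangle of the optimum an address that is revealed gradually along the recursion. Letters shared by many triangles are paid for once per cut. The other letters are paid for by each segment that uses them. When this is too expensive, we use a coarser cut and charge its larger loss to an entropy-like potential.

**Preliminaries and Notation.** General position means that no three points are collinear. We write $\mathrm{OPT}$ for the length of a longest plane spanning tree on $\mathcal P$. As in [9], we work on the real RAM. Triangles are closed sets, $w(O)$ is the total weight of a family $O$, and logarithms are binary.

## 2 From plane graphs to disjoint triangles

Thin triangles along the edges express planarity. By varying their size near the endpoints, we can also express acyclicity.

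**Lemma 2.1.** *In polynomial time, one can construct a triangle $t(a,b,j)$, arbitrarily close to the segment $ab$ in Hausdorff distance, for all distinct $a,b\in\mathcal P$ and $1\le j\le n$, such that:*

1. *the segments that belong to any family of pairwise disjoint triangles are distinct and form a plane forest; and*
2. *for every rooted plane spanning tree, the triangles $t(a,\mathrm{parent}(a),\mathrm{depth}(a))$ are pairwise disjoint.*

*Proof.* Let $\eta>0$ be small compared with all distances and angles determined by $\mathcal P$, and set $\rho_j=\eta^{n+1-j}$. Let $e$ be the unit vector from $a$ to $b$. The vertices of $t(a,b,j)$ are
$$b-\tfrac12\rho_j e\qquad\text{and}\qquad a-2\rho_je\pm2\rho_je^{\perp}.$$
This triangle contains the disk of radius $\rho_j$ around $a$.

Two triangles intersect if their segments cross or if they have the same first point. Moreover, $t(a,b,j)$ intersects $t(b,c,j')$ whenever $j'\ge j$. So if we direct the edges of a disjoint family from $a$ to $b$, every point has at most one outgoing edge, and labels decrease along directed paths. This gives the first claim.

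For the second claim, only edges with a common endpoint need attention. The triangle $t(a,b,j)$ has distance $\rho_j/2$ from $b$ and lies in a cone of angle $O(\eta)$ around the ray from $b$ to $a$. Hence the triangles of two children of $b$ are disjoint. If $c$ is the parent of $b$, then $t(a,b,j)$ has distance $\Omega(\rho_j)$ from the segment $bc$, whereas $t(b,c,j-1)$ lies within distance $3\eta\rho_j$ of it. ∎

*Proof of Theorems 1.1 and 1.2, assuming Theorem 1.3.* Scale $\mathcal P$ to diameter $1$. One of the two stars at a diametral pair has length at least $n/2$, so both optima are at least $n/2$. Fix an optimal tree or triangulation. It has at most $3n$ edges.

Consider $q$ equally spaced directions. Call an edge *steep* for a direction if its projection onto that direction has length at most $2/q$. An edge of length $r$ is steep for $O(1/r)$ directions. Thus, for some direction, the steep edges of the optimum have total length $O(n/q)$. We try all $q$ directions as the $x$-axis. Every edge that is not steep is crossed, away from its endpoints, by one of $q$ vertical lines with spacing $1/q$.

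For trees, give $t(a,b,j)$ the weight $\|ab\|$, and apply Theorem 1.3 to the triangles of the non-steep edges. For triangulations, use instead one very thin triangle around a slightly shortened copy of each non-steep edge.

In both cases we obtain a plane graph with at least $1-\varepsilon-O(1/q)$ times the optimal length, and in the first case it is a forest. Every plane graph extends to a triangulation, and hence every plane forest extends to a plane spanning tree. Take $q=\lceil1/\varepsilon\rceil$ and rescale $\varepsilon$. ∎

## 3 An approximation scheme for stabbed triangles

We may assume $\varepsilon\ge1/N$, since otherwise exhaustive search is fast enough. After discarding very light triangles and scaling, all weights lie in $[1,N^2]$. After enlarging and perturbing the triangles slightly, which preserves their intersections, all vertices have distinct $x$-coordinates.

Set
$$\ell=\lceil\log\log N\rceil+q+\lceil1/\varepsilon\rceil+\ell_0,\qquad L=\ell^{c}\lceil\log N\rceil,\qquad B=\ell^{c'}L,\qquad Q=2^{5\ell}.$$
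We write $\tilde O(\cdot)$ to hide factors $\ell^{O(1)}$. No hidden constant depends on $c$ or $c'$. We fix $c,c'\ge3$ at the end, and then choose the constant $\ell_0$ large enough that, in particular, $B\le2^{2\ell}$.

The *ends* of a triangle are its leftmost and rightmost vertices, and its *spine* is the side joining them. Enclose all triangles in an axis-parallel rectangle, the *frame*. Cut the $x$-range of the frame into $2N$ *elementary* intervals, each with the $x$-coordinate of exactly one end in its interior. Build a balanced binary tree of intervals on top of them.

### 3.1 Words

A *word* $v$ over an alphabet of eight letters determines two tree intervals $I^-,I^+$ and a nonempty set $U$ of triangles. For the empty word, both intervals are the root and $U$ contains all triangles.

Four of the letters replace $I^-$ or $I^+$ by one of its children. We then keep in $U$ only the triangles with left end in $I^-$ and right end in $I^+$.

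Let $\alpha$ be the right boundary of $I^-$, or the $x$-coordinate of the end inside $I^-$ if this interval is elementary. Define $\beta$ symmetrically from $I^+$. We call $[\alpha,\beta]$ the *core*, and we say it is *proper* if $\alpha<\beta$.

If the core is proper, consider four functions on $U$: the height of the spine at $\alpha$, its height at $\beta$, and the negatives of these two. For each function, fewer than $|U|/4$ triangles have the property that fewer than $|U|/4$ triangles attain an equal or larger value. So some triangle has this property for none of the four functions. The first such triangle is the *representative* $\mathrm{rep}(v)$. (It is a strong centerpoint for boxes; see [4].)

The other four letters are the *trimming* letters. Each one selects a function and removes from $U$ all triangles whose value is at least that of the representative. This removes at least a quarter of $U$, so every word has length at most $d=O(\log N)$.

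### 3.2 The algorithm

A word *names* its representative, the three lines through the sides of the representative, and the boundaries of $I^-$, $I^+$ and the core. The sides of the frame are always named. Two named lines also name the $x$-coordinate of their intersection. A *barrier* is one of the following:

- a named triangle;
- the part of a named line between two named $x$-coordinates;
- a vertical segment at a named $x$-coordinate between two named lines.

A set of barriers has *size at most* $m$ if it has at most $m$ members and can be named by words that have at most $m$ distinct prefixes in total. There are $m^{O(m)}$ such sets. A *cell* is a component of the open frame minus a barrier set of size at most $B$.

The algorithm computes a family $\mathrm{sol}_j(F)$ for every cell $F$ and every $j=0,\dots,O(\log N)$, starting from $\mathrm{sol}_0(F)=\emptyset$. To compute $\mathrm{sol}_j(F)$, it tries every barrier set $Z$ of size at most $B$ whose triangles are pairwise disjoint and lie in $F$. It combines these triangles with $\mathrm{sol}_{j-1}(F')$ for all components $F'$ of $F\setminus\bigcup Z$ that are cells, and it keeps the heaviest outcome.

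The output is the last solution for the whole frame. It consists of disjoint triangles, and the running time is $B^{O(B)}N^{O(1)}=N^{\ell^{O(1)}}$.

*Proof of Theorem 1.3.* It remains to bound the weight of the output. We give the argument here and prove the lemmas it uses in Sections 4–6.

We build a recursion tree. Every node has a cell $F$ and a nonempty subset $O$ of a fixed optimal solution that lies in $F$. We write $W=w(O)$. The root has the whole frame and the whole optimum, of weight $W_0$.

Every node also has a set $E$ of at most $Q$ *pending edges*, which record the old part of the boundary of $F$. Along each path from the root, the nodes are grouped into *phases*. At the first node of a phase, take the arrangement of the frame and the barriers that define $F$. Let $E$ consist of its $O(B^2)$ edges that lie on $\partial F$ but not on the frame. A child $F'$ inherits the pending edges that have a point on $\partial F'$ outside the new barriers. If it inherits at most $\ell^4$ of them, it starts a new phase.

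At each node we proceed as follows.

1. We assign a word to every triangle of $O$, extending its word at the parent (Lemma 4.1).
2. We choose a threshold $\nu\ge W/L$ and a price for every triangle (Lemma 4.2).
3. We find a barrier set $Z$ of size $\tilde O(L)$ whose triangles belong to $O$ (Lemma 5.4). These triangles are *taken*. Further triangles of weight $\tilde O(\nu)$ are *lost*. All others *survive* and avoid $Z$.
4. The children are the components of $F\setminus\bigcup Z$ that contain survivors. Each has weight at most $3W/4$.

The tree has depth $O(\log N)$, and every triangle of the optimum is eventually taken or lost. By Lemma 6.1, all regions in the tree are indeed cells if $c'$ is large enough. Induction from the leaves shows that the output is at least as heavy as the set of taken triangles.

By Lemma 6.2, the thresholds of all nodes sum to $\tilde O(W_0\log N/L)$. So for a large enough constant $c$, the lost weight is at most $W_0/\ell\le\varepsilon W_0$. ∎

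## 4 Words and prices

Throughout Sections 4 and 5 we fix one node of the recursion tree.

### 4.1 Assigning the words

We partition the $x$-range into tree intervals called *slabs*, and we partition $O$ into *classes*. All members of a class get the same word. If this word has a proper core, the *tube* of the class is the closed trapezoid over the core between the lowest and the highest spine of the class.

**Lemma 4.1.** *The slabs, classes and words can be chosen as follows.*

1. *Every slab is elementary, or the ends in it have total weight at most $W/Q$.*
2. *For the word of a class, $I^-$ and $I^+$ are slabs and $U$ contains the class.*
3. *Over a proper core, the spine of the representative lies in the tube, and the tube meets no pending edge. Unless the class is a singleton, the triangles of $O$ that meet the tube weigh at most $W/Q$.*
4. *There are $2^{O(\ell)}$ slabs and classes, and the word of every triangle extends its word at the parent.*

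*Proof.* Start with the slabs, classes and words of the parent. At the root, start with one slab, one class and the empty word. Halve slabs until the first property holds. This adds $O(Q\log N)$ slabs.

The *type* of a triangle is the pair of slabs that contain its ends. Split the classes by type. If a type has a proper core, its spines are linearly ordered over the core, and we maintain that its classes are intervals of this order.

Within the vertical strip over the core, every other triangle of $O$ and every pending edge is connected and avoids these spines. It therefore lies in a single gap of the order. Cut the order at all gaps that contain a pending edge. Then scan it, and cut whenever the next spine would make the weight meeting the current tube exceed $W/Q$. These are $O(Q)$ cuts, so a type has only $O(Q)$ more classes than the parent type containing it. The depth is $O(\log N)$, which gives the bounds in the fourth property.

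Finally, extend the word of each class until $I^-$ and $I^+$ are its slabs. Suppose the spine of the representative leaves the tube. Then, at one end of the core, it lies strictly above or strictly below all spines of the class. We append the corresponding trimming letter, which keeps the class inside $U$, and repeat. ∎

A triangle is *heavy* if its weight exceeds $W/Q$. Both ends of a heavy triangle lie in elementary slabs, so it is named by its own word.

### 4.2 Assigning the prices

A *gate* is the set of triangles of $O$ whose spines meet a given vertical segment in their relative interiors. We remember the vertical line of a gate, and a *subgate* is a gate on the same line that is contained in it.

Let $O_v$ be the set of triangles whose words begin with the nonempty word $v$. Fix $\Lambda=O(\ell)$, the same at all nodes, such that $2^\Lambda$ is at least $Q$ and at least the number of words $v$ with $O_v\neq\emptyset$. Sums over $v$ range over these words. Let $T=\{1,\frac12,\dots,2^{-\Lambda}\}$.

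An *item* for a pair $(v,\tau)$ with $\tau\in T$ consists of a gate $H$ and a nonempty set $P\subseteq H\cap O_v$. Its *scale* is $w(P)/\tau$, and its *value* is
$$w(P)\log\frac{Q\,w(P)}{\tau W}-\tau\,w(H).$$
Roughly, an item certifies that the prefix $v$ has density $\tau$ on some gate.

A *marking* is a set of items in which the sets $P$ for each pair $(v,\tau)$ are pairwise disjoint. The triangles in these sets are *marked for* $(v,\tau)$, and $m(v,\tau)$ is their total weight. We fix a marking of maximum total value $\Phi$. Since the empty marking is allowed, $\Phi\ge0$.

Write $w^*(H)=\max\{w(H),4W/Q\}$. Maximality has two consequences.

- **(M1)** Every item has scale at least $W/Q$ and satisfies $w^*(H)\le2\Lambda\,w(P)/\tau$. Indeed, its value is nonnegative, and the logarithm is at most $2\Lambda$.
- **(M2)** For every gate $H$, the triangles of $H\cap O_v$ that are not marked for $(v,\tau)$ weigh less than $\tau\,w^*(H)$. Otherwise they would form a new item of positive value.

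Let $M(\sigma)$ be the sum of $w(P)$ over all items of scale less than $\sigma$. The *threshold* $\nu$ is the largest number of the form $2^jW/L$, with $j\ge0$, that satisfies $M(\nu)\ge\nu L$. If there is none, set $\nu=W/L$. In either case,
$$M(2^j\nu)<2^j\nu L\quad\text{for all }j\ge1,\qquad\text{and so}\qquad M(\nu)<2\nu L.\tag{1}$$
An item is *young* if its scale is less than $\nu$.

**Lemma 4.2.** *We can give every $s\in O$ a prefix of its word, called its* stem*, and a* price *$A(s)$ with $1\le A(s)\le 2^{O(\ell)}$, and every $v$ a number $p_v\in T$, such that:*

1. *$A(s)$ is at least the number of letters after the stem, plus the sum of $\tau$ over the young items whose gate contains $s$;*
2. *$\sum_sw(s)A(s)=\tilde O(\nu L)$;*
3. *$p_v$ does not increase when $v$ is extended, and $\sum_vp_v=\tilde O(L)$;*
4. *in every gate $H$ of weight at least $4W/Q$, the triangles whose stems begin with $v$ weigh at most $2p_v\,w(H)$.*

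*Proof.* Let $y_v$ be the largest $\tau\in T$ with $m(v,\tau)\ge\tau\nu$, or $2^{-\Lambda}$ if there is none. Let $p_v$ be the minimum of $y_u$ over the nonempty prefixes $u$ of $v$.

We bound $\sum_v y_v$ by distinguishing three kinds of words.

- The words with the default value contribute at most $1$.
- If all items for $(v,y_v)$ are young, we use $y_v\le m(v,y_v)/\nu$. These words contribute at most $M(\nu)/\nu<2L$.
- Every other $y_v$ is the parameter $\tau$ of an item that is not young. By (1), the items with scale in $[2^j\nu,2^{j+1}\nu)$ satisfy $\sum\tau\le M(2^{j+1}\nu)/(2^j\nu)<2L$. All scales are at most $2^\Lambda W$, so only $O(\ell)$ values of $j$ occur.

Hence $\sum_vy_v=\tilde O(L)$, and the third property follows.

For $s\in O$ and $\tau\in T$, consider the shortest prefix $u$ of the word of $s$ with $y_u<\tau$, if there is one. If $s$ is marked for $(u,\tau)$, we say that $s$ is *stopped* at $u$. The stem of $s$ is the longest prefix that does not begin with a word at which $s$ is stopped.

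The fourth property is trivial if $p_v=1$. Otherwise let $\tau=2p_v$, and let $u$ be the shortest prefix of $v$ with $y_u<\tau$. A triangle whose stem begins with $v$ is not marked for $(u,\tau)$, so (M2) gives the bound.

Let $t(s)$ be the number of letters after the stem, and let $h(s)$ be the sum of $\tau$ over the young items whose gate contains $s$. Set $A(s)=1+t(s)+h(s)$. By (M1),
$$\sum_sw(s)h(s)\le2\Lambda M(\nu)\qquad\text{and}\qquad h(s)\le M(\nu)\,Q/W\le(\Lambda+1)dQ.$$
Since $W\le\nu L$, it remains to bound $\sum_sw(s)t(s)$. This sum equals $\sum_vw(O'_v)$, where $O'_v$ consists of the triangles of $O_v$ that are stopped at a prefix of $v$.

For fixed $v$, each $\tau$ determines at most one prefix $u$ of $v$ where stopping can occur, and this prefix satisfies $m(u,\tau)<\tau\nu$. By (M1), the set $O'_v$ is therefore covered by gates with $\sum w^*(H)=O(\Lambda^2\nu)$.

If $y_v=1$, this bounds $w(O'_v)$ directly. Otherwise we apply (M2) to $(v,2y_v)$ in each of these gates and get
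$$w(O'_v)\le m(v,2y_v)+O(\Lambda^2\nu\,y_v).$$
All items for $(v,2y_v)$ are young, because $m(v,2y_v)<2y_v\nu$. Summing over $v$ gives at most $M(\nu)+O(\Lambda^2\nu\sum_vy_v)=\tilde O(\nu L)$. ∎

## 5 Cheap balanced cuts

### 5.1 Three tools

The first tool is a separator theorem for plane graphs that are covered by small balls. Its proof combines the minimal cycle of Alon, Seymour, and Thomas [3] with the area argument of Besicovitch [5], much as Papasoglu [14] does for surfaces.

**Lemma 5.1.** *Let $G$ be a 2-connected plane graph with nonnegative edge lengths, and let $\Delta>0$. Suppose that every face has perimeter at most $\Delta$ and mass at most $1/4$, and that the total mass is at most $1$. Suppose also that there are vertices $z_j$ and radii $r_j$ with $\sum r_j^2\le\Delta^2$ such that, for every face, all its vertices are within distance $r_j$ of one $z_j$. Then some cycle of length at most $100\Delta$ has mass at most $3/4$ on each side.*

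*Proof.* Work on the sphere, and suppose that every cycle of length at most $100\Delta$ has a side of mass more than $3/4$. Face boundaries are such cycles. Among all of them, choose a cycle $C$ for which this side $K$ has the fewest faces.

A *chord* is a path through the interior of $K$ between two distinct vertices of $C$. It splits $K$ into two disks. Their boundaries cannot both have length at most $100\Delta$, since by minimality each disk would then have mass less than $1/4$.

A face of $K$ next to $C$ provides a chord of length at most $\Delta$, so $C$ has length $4t>99\Delta$. Moreover, no chord is shorter than the distance along $C$ between its endpoints. Thus, distances in $K$ between points of $C$ equal distances along $C$.

Subdivide $C$ so that it has four equally spaced vertices $a_0,\dots,a_3$. Map each vertex of $K$ to the pair of its distances in $K$ from $a_0$ and $a_1$. Extend this map linearly to the edges, and continuously to each face within the convex hull of the images of its vertices. The image of $C$ runs once around the square with corners $(0,t),(t,0),(2t,t),(t,2t)$. So the image of $K$ covers $\Sigma=[3t/4,5t/4]^2$.

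If the image of a face meets $\Sigma$, its vertices have distance at least $t/4-\Delta>\Delta$ from $C$. Their shortest paths to the center $z_j$ therefore stay in $K$. Hence the image of the face lies in a square of side $2r_j$ around the image of $z_j$. Comparing areas gives $t^2/4\le4\Delta^2$, a contradiction. ∎

The second tool is the only place where we use the stabbing lines.

**Lemma 5.2.** *Any $m$ gates with union $V$ have at most $2m$ pairwise disjoint subgates of total weight at least $w(V)/(2q)$.*

*Proof.* For each $s\in V$, choose a stabbing line that crosses $s$ and one of the gates that contain $s$. A subset $V'$ of weight at least $w(V)/(2q)$ uses the same line $g$ and only gates on the same closed side of $g$, say the right side. Order $V'$ along $g$.

The members of $V'$ in each gate on the right span an interval of this order. Give each $s\in V'$ to the leftmost gate whose interval contains it, breaking ties consistently. Then $s$ belongs to that gate, since it reaches at least as far to the right and lies between two members.

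This splits the order into at most $2m$ runs, each given to one gate. For each run, take the smallest subgate that contains it.

Consider two runs whose gates are at $x\le x'$. All their members cross the vertical line at $x$, in the same order as on $g$. A triangle in both subgates would lie, on this line, between the extreme members of each of the two runs. This is impossible. ∎

For the third tool, let $\mathcal X$ consist of the slab boundaries, the core boundaries, and the $x$-coordinates of the endpoints of pending edges. On the vertical line at each $x\in\mathcal X$, designate at most $Q$ triangles so that every run of consecutive undesignated triangles weighs at most $W/Q$.

A gate on such a line is *canonical* if its lowest and highest members are designated. There are $2^{O(\ell)}$ canonical gates. Any gate on such a line loses weight at most $2W/Q$ when it is shrunk to its largest canonical subgate, which may be empty.

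A member of a gate at $x$ is *solid* if $x$ is in the interior of its core. Any other member has an end in a non-elementary slab whose closure contains $x$. So the members that are not solid weigh at most $2W/Q$.

Let $\lambda\ge W/L^2$ be a parameter, to be fixed below. For $0\le i<k$, set
$$S_i=\{s\in O:4^i\le A(s)<4^{i+1}\}\qquad\text{and}\qquad R_i=4^i\lambda,$$
where $k=O(\ell)$ is such that $4^{k-1}$ exceeds $L$ and all prices.

A canonical gate $H$ of weight at least $4W/Q$ is *$i$-rich* if its solid members from $S_i$ weigh at least $w(H)/(2k)$. Every canonical gate of that weight is $i$-rich for some $i$. A set of gates is *$i$-full* if its members have pairwise disjoint $i$-rich subgates of total weight at least $R_i$.

**Lemma 5.3.** *Given $2^{O(\ell)}$ $i$-full sets, there is a set $X_i\subseteq S_i$ that contains a solid member of some gate of each of them, such that $|X_i|=\tilde O(w(S_i)/R_i)$ and the stems of $X_i$ have $\tilde O(L)$ distinct prefixes.*

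*Proof.* We use the rounding of Garg, Konjevod, and Ravi [13]. Take the tree of all prefixes with the numbers $p_v$, and give the root the number $1$. Attach each $s\in S_i$ as a leaf to its stem $v$, with $p_s=\min\{p_v,w(s)/R_i\}$.

Keep each node independently with probability equal to its number divided by the number of its parent. *Select* a node if it and all its ancestors are kept. Then a node $u$ is selected with probability $p_u$.

Fix an $i$-full set, and let $\Gamma$ be the set of solid members from $S_i$ in its disjoint $i$-rich subgates. Send flow $f(s)=w(s)/w(\Gamma)$ from the root to each $s\in\Gamma$. The flow through any node $u$ is at most $4kp_u$. This follows from the fourth property in Lemma 4.2 and from $w(\Gamma)\ge R_i/(2k)$.

Let $Y$ be the sum of $f(s)/p_s$ over the selected $s\in\Gamma$. Then $\mathbf E[Y]=1$ and
$$\mathbf E[Y^2]=\sum_{s,s'\in\Gamma}\frac{f(s)f(s')}{p_{\mathrm{lca}(s,s')}}\le4k(\Lambda+2).$$
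To see the inequality, note that at most $\Lambda+2$ different numbers $\pi$ occur on the path to $s$. All $s'$ with $p_{\mathrm{lca}(s,s')}=\pi$ lie below the highest node on this path with number $\pi$, so they receive flow at most $4k\pi$.

Thus $\Pr[Y>0]\ge1/(4k(\Lambda+2))$. After $\tilde O(1)$ independent repetitions, all given sets are hit with probability at least $3/4$. By Markov's inequality, each of the two size bounds also holds with probability at least $3/4$. ∎

### 5.2 Constructing the cuts

**Lemma 5.4.** *There is a barrier set $Z$ of size $\tilde O(L)$ whose triangles belong to $O$, and a set of lost triangles of weight $\tilde O(\nu)$, such that all other triangles of $O$ avoid $Z$. Moreover, the components of $F\setminus\bigcup Z$ can be colored with two colors so that:*

1. *the survivors of each color weigh at most $3W/4$;*
2. *there is a set $X\subseteq O$ of total price at most $L/2$ such that, in every gate disjoint from $X$, all survivors have the same color;*
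3. *if $|E|>\ell^4$, every component inherits at most $\frac45|E|$ pending edges.*

*Proof.* We construct two closed curves by the same method. The first gives the coloring. The second gives the third property and is needed only if $|E|>\ell^4$. In each case we first find a cycle that runs along the true spines, and then move it onto named lines.

**Stubs and masses.** The *stub* of a triangle with a proper core is the part of its spine over the core, shortened infinitesimally at both ends. The stub of a pending edge is that edge, shortened in the same way. If it is vertical, we also shift it sideways by a still smaller amount. We choose the amounts so that endpoints of different stubs have different $x$-coordinates. The top and bottom of the frame count as stubs as well. There are only finitely many barriers, so "infinitesimal" can be read as "sufficiently small".

For the first curve, we take all triangles of weight more than $W/100$. Every other triangle $s$ gets mass $w(s)/W$ at its left end. For the second curve, each pending edge gets mass $1/|E|$ at one endpoint of its stub.

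In both cases, $O(1)$ vertical lines split the frame into strips of mass at most $1/4$. We place them infinitesimally close to boundaries of nonempty slabs or to endpoints of pending edges, respectively. Each of these $x$-coordinates is named by $O(1)$ words.

**The graph.** Let $G_{-1}$ consist of the frame and these lines. We add stubs in stages $i=0,\dots,k-1$ and obtain plane graphs $G_i$.

Edges along stubs have length $0$. Vertical edges are called *walls*. Every wall has a *level* $j$ and length $R_j$, and the walls of $G_{-1}$ have level $0$.

Every wall is infinitesimally close to a vertical line at some $x\in\mathcal X$, its *nominal line*. The *gate of the wall* is the gate on this line strictly between the stubs at the two ends of the wall. A *ball* is the set of walls that have an end at distance less than $\rho$ from a given stub, for some $\rho\in(0,\infty]$.

Stage $i$ has three steps.

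1. Obtain $X_i$ by applying Lemma 5.3 to all $i$-full balls of $G_{i-1}$ and all canonical gates that are $i$-full on their own.
2. Insert the stubs of $X_i$. From each of their endpoints, draw walls up and down to the nearest stubs. Old walls stay and are subdivided where they are crossed. Every wall with an end on a new stub gets level $i$.
3. Let $Y$ be the set of old stubs incident to such a wall. Regard stubs as single vertices, and take a shortest-path forest towards $Y$ in $G_{i-1}$. Call an old stub *near* if its distance from $Y$ in $G_{i-1}$ is at most $R_i$. Raise to level $i$ every wall outside the forest that has a near end.

If there are no new stubs, the stage changes nothing. Walls of the forest are neither subdivided nor raised in this stage, because both ends of a subdivided wall lie in $Y$. The bounded faces of $G_i$ are trapezoids with at most four walls. Since $W/\lambda\le L^2$, all graphs have size $2^{O(\ell)}$.

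By Lemmas 4.2 and 5.3, there is a constant $b$, independent of $\lambda$, such that both $\sum_i|X_i|R_i^2$ and $\sum_iw(S_i)R_i$ are at most $\ell^b\lambda\nu L$. We set
$$\lambda=\ell^{b+2}\nu/L\qquad\text{and}\qquad\Delta=\ell^{b+1}\nu.$$
Then both sums are at most $\Delta^2$, and $\Delta/\lambda=L/\ell$.

For the second curve we make one addition. Let $i^*$ be the stage with $\Delta/(4\ell^2)<R_{i^*}\le\Delta/\ell^2$. In this stage we also insert the stubs of $\ell^4$ random non-vertical pending edges, or of all of them if there are fewer. Call them *guests*. They add at most $\Delta^2$ to $\sum_i|X_i|R_i^2$.

A union bound over $2^{O(\ell)}$ sets lets us choose the guests with the following property. If a ball of $G_{i^*-1}$ or a vertical segment is crossed by no guest, then it is crossed by $O(|E|/\ell^3)$ stubs of non-vertical pending edges.

**A short balanced cycle.** We claim that each face of $G_i$ has all its vertices within distance $12R_j$ of one stub inserted in some stage $j\le i$. Here the top of the frame counts as a stub of stage $0$.

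This is clear for $i=0$, and for every face that touches a new stub, since perimeters are at most $4R_i$. Any other face is an old face, with a center from a stage $j<i$. If no wall on the shortest paths from that center to the face is subdivided or raised, we keep the center.

Otherwise, a vertex of the face was within distance $12R_j+R_i\le4R_i$ of $Y$. Along the forest, it is now within distance $5R_i$ of a new stub. The whole face is within distance $9R_i$ of that stub, and the claim follows.

So Lemma 5.1 applies to the final graph with $O(\Delta)$ in place of $\Delta$. It yields a cycle $\gamma$ of length $O(\Delta)$ with mass at most $3/4$ on each side. This cycle has $O(L/\ell)$ walls.

**The gates along the cycle.** Call a set of walls *$i$-free* if it is a single wall of the final graph, or a ball of $G_{i-1}$ that no stub of stage $i$ crosses. By the choice of $X_i$, no $i$-free set is $i$-full. (Short paths to a sample are used in a similar way in [15].)

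We claim that, for every $i$, the walls of $\gamma$ are covered by $O(1+\Delta/R_i)$ $i$-free sets. There are $O(\Delta/R_i)$ walls of level at least $i$, and we cover them individually. The other walls are unchanged walls of $G_{i-1}$. Split them into $O(1+\Delta/R_i)$ consecutive runs of length less than $R_i$.

For a stub $z$ of $G_{i-1}$, the ball whose radius is the distance from $z$ to $Y$ is $i$-free. If a run visits a stub $z$ that is not near, it lies in this ball. Otherwise the run consists of forest walls. It is then covered by two forest paths to $Y$, and each of these lies in the ball of its starting stub. This proves the claim.

Now apply Lemma 5.2 to the gates of the walls of $\gamma$. Shrink the resulting subgates to canonical ones, and discard those of weight less than $4W/Q$. This removes weight $O(LW/Q)=O(\nu)$. Each remaining subgate is $i$-rich for some $i$.

- If $R_i\le\Delta$, the $i$-rich subgates weigh $O(\Delta)$ in total, by the claim.
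- If $R_i>\Delta$, they weigh at most $2k\,w(S_i)\le2k\Delta^2/R_i\le2k\Delta$.

Altogether, the union of the gates along $\gamma$ has weight $O(qk^2\Delta)=\tilde O(\nu)$.

**Moving the cycle onto barriers.** Slide every wall of $\gamma$ to its nominal line. Then move every part of $\gamma$ that lies on the stub of a triangle vertically onto the spine of its representative, adjusting the adjacent walls. This second motion stays inside the tubes of these triangles. The result is a closed curve $\gamma'$, possibly not simple, that consists of $O(L)$ barriers.

A wall of level $j$ is specified by the two stubs at its ends and by the stub or initial line from which it originates. The triangles among these have prices less than $4^{j+1}$. Hence the set $X$ of all triangles involved has total price $O(\Delta/\lambda)=O(L/\ell)\le L/2$.

The words of $X$ have $\tilde O(L)$ prefixes within their stems, by Lemma 5.3, and at most $L/2$ further prefixes. Only $O(\ell^2)$ guests and initial lines are involved, and each needs $O(1)$ words. So $\gamma'$ has size $\tilde O(L)$.

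By convexity and disjointness, a triangle of $O$ that is touched at any time during the motion does one of the following:

- it belongs to the gate of a wall of $\gamma$;
- it meets the tube of a triangle whose stub is visited by $\gamma$; or
- it has an end on the nominal line of a wall of $\gamma$.

We take the heavy triangles of the last two kinds. Each of them belongs to $X$, or has its end on one of the $O(\ell^2)$ nominal lines that come from guests and initial lines. So adding them to $Z$ keeps the size $\tilde O(L)$. All other touched triangles are lost, and they weigh $\tilde O(\nu)+O(LW/Q)=\tilde O(\nu)$.

**The three properties.** Define the *side* of a point with respect to $\gamma'$ by the parity of its winding number. For a point that is never touched during the motion, this agrees with its side of $\gamma$.

Color the components by their side of the first curve. The first property follows from the balance of $\gamma$.

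For the second property, let $X$ be the set defined above for the first curve. A gate can be represented by a vertical segment inside the frame whose $x$-coordinate differs from those of all walls. If the gate is disjoint from $X$, then $\gamma$ avoids this segment. So the survivors in the gate lie on one side.

For the third property, consider the second curve. It visits $O(\ell^2)$ guests, and its walls are covered by $O(\ell^2)$ $i^*$-free sets. It avoids all vertical stubs. Hence it meets the stubs of only $O(|E|/\ell+\ell^2)$ pending edges.

Let $e$ be any other pending edge. The tubes avoid $e$, and outside the tubes the motion is infinitesimal. So all of $e\setminus\gamma'$ lies on the side that contains the stub of $e$, and components on the other side do not inherit $e$. Thus each component inherits at most $\frac34|E|+O(|E|/\ell+\ell^2)\le\frac45|E|$ edges. ∎

## 6 Bounding the size and the loss

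It remains to prove the two lemmas about the whole recursion tree that were used in Section 3.

**Lemma 6.1.** *Every region in the recursion tree is a component of the open frame minus a barrier set of size $\tilde O(L)$.*

*Proof.* A phase starts with at most $Q$ pending edges. By the third property in Lemma 5.4, it has $O(\ell)$ nodes. Throughout the phase, the boundary of the current region is covered by the frame, the barriers added in this phase, and the pending edges.

Consider the first region of the next phase. Its boundary is covered by the frame, the barriers of the finished phase, and at most $\ell^4$ older barriers. The region is open and connected and avoids all of them, so it is a component of their complement. These barriers have size $O(\ell)\cdot\tilde O(L)+O(\ell^4d)=\tilde O(L)$.

Every other region arises from the first region of its phase by adding $O(\ell)$ barrier sets of size $\tilde O(L)$. ∎

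**Lemma 6.2.** *The thresholds of all nodes sum to $\tilde O(W_0\log N/L)$.*

*Proof.* Fix a node. Restricting its items to the triangles of a child gives a marking for that child, since words are only extended. We compare the values of these markings.

Let $(P,H)$ be an item for $(v,\tau)$. Write $p=w(P)$, let $p'$ be the weight of the survivors in $P$, and set $\varphi(p)=p\log(Qp/(\tau W))$. The derivative of $\varphi$ on $(0,W]$ is at most $2\Lambda+2$, so
$$\varphi(p')\ge\varphi(p)-(2\Lambda+2)(p-p').$$

Suppose the children that meet $P$ have weights $W_j$ and contain weights $p_j$ of $P$. The log-sum inequality gives
$$\sum_jp_j\log\frac{Q\,p_j}{\tau W_j}\ \ge\ \varphi(p')+p'\log\frac{W}{\sum_jW_j}.$$
The last term is nonnegative, and we read it as $0$ if $p'=0$. If $H$ is disjoint from the set $X$ of Lemma 5.4, all these children have the same color. In that case the last term is at least $p'\log(4/3)\ge p'/3$. The restrictions of $H$ weigh at most $w(H)$ in total.

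Suppose that $\nu>W/L$, so that $M(\nu)\ge\nu L$. By the first property in Lemma 4.2, the young items whose gates meet $X$ have $\sum\tau\le L/2$. Each of them has $w(P)<\tau\nu$. Hence the young items whose gates avoid $X$ have $\sum w(P)\ge\nu L/2$.

A triangle is marked by at most $(\Lambda+1)d$ items. If $r$ denotes the weight that is taken or lost at the node, we obtain
$$\sum_{\text{children}}\Phi\ \ge\ \Phi+\frac{\nu L-W}{6}-\tilde O(\log N)\cdot r.$$
This also holds for $\nu=W/L$, since the middle term then vanishes.

Now sum over all nodes. The potentials telescope, the potential of the root is nonnegative, and the values $r$ sum to $W_0$. Therefore $\sum(\nu L-W)=\tilde O(W_0\log N)$. The tree has depth $O(\log N)$, so $\sum W=O(W_0\log N)$, and the lemma follows. ∎

## 7 Conclusions

The following questions remain.

1. Does the longest plane spanning tree problem have a PTAS? Our cuts lose a factor $(\log\log n)^{O(1)}$ in their description length, and removing it would give a positive answer.
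2. Do the longest plane perfect matching, Hamiltonian path and Hamiltonian cycle have approximation schemes? We used that every plane forest extends to a plane spanning tree. Partial solutions of those problems need not extend.
3. Can the dependence on $\varepsilon$ in Theorem 1.1 be moved out of the exponent of $n$?
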